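\documentclass[aps,prb,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Phase boundary of the frustrated mixed-bond Ising model on the cubic lattice near the pure point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quenched Ising model on the cubic lattice, with couplings $J$ (probability $p$) and $\lambda J$ (probability $1-p$), is studied rigorously in the frustrated case $\lambda<0$. For all sufficiently small $|\lambda|$ we determine the exact initial slope of the ferromagnetic phase boundary at $p=1$. For every $\lambda\in[-1,0)$, including the $\pm J$ model, we prove that the critical temperature lies within a power of $1-p$ of the pure one. The proofs use a positive cluster representation of the negative bonds and a coarse graining on a scale polynomial in the distance to the critical point.
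\end{abstract}

\maketitle

\section{INTRODUCTION}

Quenched impurities shift the critical temperature of a magnet. Harris \cite{Harris} calculated the first-order shift by a formal expansion, in the paper that also contains his criterion for the relevance of disorder. Domany \cite{Domany} extended the calculation to competing interactions in two dimensions. Ohzeki \emph{et al.} \cite{Ohzeki} confirmed Domany's value numerically on the square lattice. They found different values on hierarchical lattices where disorder is relevant, and questioned the expansion in that situation.

Disorder is expected to be relevant in three dimensions. There the phase diagram of the mixed-bond model was estimated by Santos-Filho, Moreno and de Albuquerque \cite{SMA}, by Monte Carlo simulation and effective-field theory, for competition parameters $\lambda$ of both signs. For $\lambda\ge0$, Aizenman, Chayes, Chayes and Newman \cite{ACCN} proved bounds on the critical temperature by comparison with pure models. For $\lambda<0$ the Griffiths and FKG inequalities fail. Order is known at low temperature \cite{HM,CCF}, and comparison with a ferromagnet bounds the critical temperature from above \cite{Newman}. We know of no published proof that the frustrated boundary even tends to the pure critical point as $p\to1$.

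In this work we prove that it does, at a power-law rate, for every $\lambda\in[-1,0)$. For weak negative $\lambda$ we prove that its slope is exactly the one given by the Harris--Domany expansion. Our single-bond comparison refines the method of Ref.~\cite{ACCN}. The coarse graining is that of Pisztora \cite{Pisztora}, which Ding, Liu and Xia \cite{DLX} used to reach the pure critical point in the random-field model. It requires the slab theorem of Bodineau \cite{Bodineau} (see also Severo \cite{Severo}) with polynomial bounds. We derive these bounds from ideas of Lebowitz and Pfister \cite{Lebowitz,LP}.

\section{Model and Cluster Setup}

\subsection{The model}

For a nearest-neighbor bond $e=xy$ of $\Z^3$ write $\sigma_e=\sigma_x\sigma_y$. The Hamiltonian is
\begin{equation}
-\beta\mathcal H=\sum_e K_e\sigma_e+h\sum_x\sigma_x\qquad(\sigma_x=\pm1),
\end{equation}
and the couplings are independent, with distribution
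\begin{equation}
P(K_e)=p\,\delta(K_e-K)+(1-p)\,\delta(K_e-\lambda K).
\end{equation}
Here $K=J/k_BT$ and $-1\le\lambda<0$. We put $\eps=1-p$ and call $D$ the set of negative bonds.

The quenched pressure $\lim|\Lambda|^{-1}\E\log Z_\Lambda$ is convex in $h$ and independent of boundary conditions. Its right derivative at $h=0$ is the spontaneous magnetization $m$. We define $T_C(p,\lambda)=\sup\{T:m>0\}$.

Let $K_c<1/2$ be the pure critical coupling, and let $G_c=\av{\sigma_e}$ in the pure model at $K_c$. Put
\begin{equation}\label{slope}
\tau=\tanh[(1-\lambda)K_c],\qquad s=\frac{\tau}{1-G_c\tau},\qquad \kappa=\frac{1+\tau}{1-G_c\tau}.
\end{equation}

Distances are in the maximum norm. The cube of radius $n$ about $x$ is $\Lambda_n(x)$, and $\partial\Lambda$ is the inner vertex boundary of $\Lambda$. Constants $c,C$ may depend on the parameters $k,R',K_1$ introduced below, but not on $\eps$, $\delta$ or the volume.

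\subsection{Known results}

(F1) \emph{Ginibre's inequality} \cite{Ginibre,Lebowitz}. If two Ising measures have couplings, including fields, with $|J'_X|\le J_X$ for all sets $X$, then
\[
\av{\sigma_X\sigma_{X'}}-\av{\sigma_X\sigma_{X'}}'\ge\big|\av{\sigma_X}\av{\sigma_{X'}}'-\av{\sigma_{X'}}\av{\sigma_X}'\big| .
\]
For ferromagnets we also use the Griffiths inequalities.

(F2) In the pure model, $m\ge c(K-K_c)^{1/2}$ just above $K_c$ \cite{ABF}. For $K\le K_c$ we have $m=0$ and the Gibbs state is unique \cite{ADS}. For $K\ge K_c$ and all $r$, with free boundary conditions, $\sum_{y\in\partial\Lambda_r(0)}\av{\sigma_0\sigma_y}_{\Lambda_r(0)}\ge c$ \cite{DCT}.

(F3) \emph{The random-cluster (FK) measure} \cite{Grimmett}. The free measure $\phi_{V,K}$ satisfies the FKG inequality, and $\phi_{V,K}(x\leftrightarrow y)=\av{\sigma_x\sigma_y}_V$. Put $v=e^{2K}-1$. Given the other bonds, the odds that a bond is open are $v$ if its endpoints are connected by them, and $v/2$ otherwise. By Holley's criterion, a measure whose conditional odds are always at least (at most) these stochastically dominates (is dominated by) the FK measure.

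(F4) \emph{Boundary connectivity} \cite{Timar}. Call two sites $*$-adjacent if their distance is 1. Let $U$ be a $*$-component of the complement of a finite $*$-connected set. Then the sites of $U$ that are $*$-adjacent to that set form a $*$-connected set.

\subsection{A positive cluster representation}

Up to a constant factor, the bond $e$ has Boltzmann weight $1+v_e\one[\sigma_e=1]$. Here $v_e=v$ for $e\notin D$, and $v_e=v'=e^{2\lambda K}-1<0$ for $e\in D$. The usual cluster expansion therefore has signs. We remove them by summing over the spins near a negative bond.

A \emph{cell} consists of a rectangular box $I$ of sites, called its interior, and all bonds with an endpoint in $I$. The outside endpoints of these bonds are its \emph{terminals}. For a set $\omega$ of bonds of the cell, define the following function of the terminal spins:
\[
\chi_\omega=\sum_{\sigma_I}\prod_{e\in\omega}\one[\sigma_e=1].
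\]

\begin{lemma}\label{repair}
Fix a bound on the size of $I$. Let $K_c\le K\le1$ and let $|\lambda|$ be small enough. Suppose that no negative bond touches the surface $\partial I$. Then there is a function $u_I$ such that
\begin{equation}\label{rep}
\sum_{\sigma_I}\prod_{e\in\mathrm{cell}}\big(1+v_e\one[\sigma_e=1]\big)=\sum_\omega v^{|\omega|}u_I(\omega)\chi_\omega ,
\end{equation}
with $u_I(\omega)=0$ if $\omega$ contains a negative bond, and $|u_I(\omega)-1|\le C|\lambda|$ otherwise.
\end{lemma}

\pf For a set $U$ of terminals, let $\omega_U$ consist of all bonds inside $\partial I$ and the bonds joining $U$ to $\partial I$. It contains no negative bond. Since $\partial I$ is connected, $\chi_{\omega_U}$ is a positive multiple of $\one[\sigma\text{ is constant on }U]$. This in turn is a positive multiple of $\sum_{U'\subset U,\ |U'|\text{ even}}\sigma_{U'}$. By triangularity, the $\chi_{\omega_U}$ with $|U|$ even form a basis of the flip-invariant functions of the terminal spins.

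If $v'$ is replaced by $0$, Eq.~(\ref{rep}) holds with $u_I=\one[\omega\cap D=\emptyset]$. Restoring $v'$ changes the left side by a flip-invariant function of size $O(|\lambda|)$. Expand this function in the basis, and add the coefficient of $\chi_{\omega_U}$, divided by $v^{|\omega_U|}$, to $u_I(\omega_U)$. \qed

\emph{Marks and polymers.} Work at $h=0$ in a cube $\Lambda$, with an extra weight $F_\partial\ge0$ depending on the spins of $\partial\Lambda$. We shall take either $F_\partial>0$ or the indicator that these spins are all $+$. Fix a set $E_0$ of bonds of $\Lambda$. Each bond of $E_0$ is independently negative with probability $\eps$, \emph{marked} with probability $\eps$, and plain otherwise. The other bonds are plain. Marked and plain bonds both have coupling $K$, so the marks do not change the model. Let $t$ be the collection of all these types.

Fix an integer $k\ge0$ and put $R=20(k+1)$. Link two non-plain bonds if their distance is at most $R$, and call the resulting components \emph{polymers}. A polymer is \emph{small} if it has at most $k$ bonds and is at distance greater than $R$ from $\partial\Lambda$. Otherwise it is \emph{large}. Let $\B$ be the family of large polymers, with their types, and $B$ the set of their negative bonds. At most $C^j$ possible polymers with $j$ bonds contain a given bond.

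\emph{Cells.} Surround each negative bond of a small polymer by the $4\times3\times3$ box of sites within distance 1 of it. Repeatedly replace two boxes at distance at most 1 by their bounding box. The final boxes have sides at most $4k$, and no negative bond touches their surfaces. Each becomes a cell with the factor $u_I$ of Lemma~\ref{repair}.

A small polymer consisting of one marked bond $f$ also receives its $4\times3\times3$ cell. Its factor is
\begin{equation}\label{mark}
u_f^*(\omega)=1+\kappa\big[(v'/v)^{\omega_f}-u_f(\omega)\big],
\end{equation}
where $u_f$ is the factor that the cell would have if $f$ were negative. Both $(v'/v)^{\omega_f}$ and $u_f$ satisfy Eq.~(\ref{rep}) for the cell with $f$ negative. The bracket therefore contributes zero, and $u_f^*$ satisfies Eq.~(\ref{rep}) for the pure cell. Also $u_f^*=1+O(|\lambda|)$. The marks will let us recover the signed weight $v'/v$ on average, although every individual weight is nonnegative.

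Choose $\lambda_0(k)>0$ so that, for $|\lambda|\le\lambda_0(k)$, all nonzero cell factors lie in $[1/2,2]$. For $k=0$ there are no cells, and no restriction on $\lambda$ or $K$ is needed. Distinct cells share no bond. No interior site is a terminal of another cell, an endpoint of $B$, or a site of $\partial\Lambda$.

\emph{The joint law.} Let $Z(D)$ be the partition function with bond weights $1+v_e\one[\sigma_e=1]$, and put
\[
F_B(\sigma)=\prod_{e\in B}\big(1+v'\one[\sigma_e=1]\big).
\]
Write $\sigma\sim\omega$ if $\sigma_e=1$ for all $e\in\omega$. Define
\begin{equation}\label{joint}
\Pp(t,\omega,\sigma)=\frac{P(t)}{Z(D)}\,v^{|\omega|}\,\one[\omega\cap B=\emptyset]\prod_{\rm cells}u(\omega)\;\one[\sigma\sim\omega]\,F_B(\sigma)F_\partial(\sigma).
\end{equation}
By Eq.~(\ref{rep}), $t$ has its original law $P(t)$. Given $t$, the spins outside the cell interiors have their true Gibbs law. Summing over $\sigma$ replaces the last three factors by a positive function $Y(\omega)$ that depends on $t$ only through $\B$.

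We record two consequences.

(C1) Fix $\B$ and $\omega$. The weight of a configuration containing a small polymer $\pi$ is at most $(C\eps)^{|\pi|}$ times the weight with the bonds of $\pi$ made plain. Indeed, changing one coupling changes $Z$ by a bounded factor, and the cell factors are at most 2.

(C2) If $x$ is in the interior of a cell, let $N_x$ be its set of terminals. Otherwise let $N_x=\{x\}$. By the Markov property, $\av{\sigma_x}=\E[\varphi_x\mid t]$, where $\varphi_x$ is an odd function of the spins in $N_x$ and $|\varphi_x|\le1$. In the second case $\varphi_x=\sigma_x$. If no component of $\omega\cup B$ joins $N_x$ to $\partial\Lambda$, then $\E[\varphi_x\mid t,\omega]=0$. This follows by flipping the components that meet $N_x$.

Let $\omega^0$ and $\omega^1$ denote $\omega$ with the bond $e$ closed and open, respectively.

\begin{lemma}\label{odds}
Let $k\ge1$, $|\lambda|\le\lambda_0(k)$ and $\eta>0$. There is $R'\ge4R$ such that the following holds when $\eps$ and $K-K_c\ge0$ are small enough. Let $e$ be at distance greater than $R'$ from $\B$ and from $\partial\Lambda$. Given $\B$ and $\omega$ off $e$, the odds that $e$ is open are
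\[
(e^{2\tilde K}-1)\,Y(\omega^1)/Y(\omega^0),
\]
where $|\tilde K-K+s\eps\one[e\in E_0]|\le\eta\eps/2$. This remains true if $Y$ is replaced by any positive function of $(\omega,\B)$.
\end{lemma}

\pf For a bond $f\notin D$ put $\kappa_f=Z(D)/Z(D\cup\{f\})$. Then
\[
\kappa_f^{-1}=1-\big(1-e^{-2(1-\lambda)K}\big)\frac{1+\av{\sigma_f}_D}{2}.
\]
At $K=K_c$ and $\av{\sigma_f}_D=G_c$ this gives $\kappa_f=\kappa$. Let $\zeta>0$. The Gibbs state at $K_c$ is unique, and finite-volume expectations are continuous in $K$. Hence we can choose $R'$ so that, for $K$ close to $K_c$, we have $|\kappa_f-\kappa|\le\zeta$ whenever the ball of radius $R'/2$ about $f$ lies in $\Lambda$ and avoids $D$.

Condition also on the small polymers at distance greater than $R'$ from $e$. The weight of $\omega^j$ is then proportional to $v^jY(\omega^j)\Xi_j$, where $\Xi_j$ sums over the remaining small polymers. The terms of $\Xi_j$ are as follows.
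\begin{itemize}
\item The empty family contributes 1.
\item Families with at least two bonds contribute $O(\eps^2)$, by (C1).
\item A single bond whose cell does not contain $e$ contributes $O(\eps)$, independently of $j$.
\item A single bond $f\in E_0$ whose cell contains $e$ is always compatible with the conditioning, and $|\kappa_f-\kappa|\le\zeta$. By Eq.~(\ref{mark}), its two types together contribute
\[
\frac{\eps}{1-2\eps}\,(\kappa_fu_f+u_f^*)=\frac{\eps}{1-2\eps}\Big[1+\kappa(v'/v)^{\omega^j_f}+O(\zeta)\Big].
\]
\end{itemize}
In the last item the main term depends on $j$ only when $f=e$. Therefore
\[
v\,\Xi_1/\Xi_0=v-\eps\kappa(v-v')\one[e\in E_0]+O(\zeta\eps)+O(\eps^2).
\]
The constant in $O(\zeta\eps)$ does not depend on $R'$. We have $dv/dK=2(1+v)$, and $\kappa(v-v')/[2(1+v)]=s$ at $K_c$. Taking $\zeta$ small and then $\eps$ and $K-K_c$ small gives the claim under the extra conditioning. Averaging over that conditioning preserves the bounds. \qed

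\section{Results}

\begin{theorem}\label{main}
There is $\lambda_0>0$ with the following property. For $-\lambda_0\le\lambda<0$, for every $\eta>0$, and for all sufficiently small $\eps=1-p$,
\[
m=0\ \text{ if }K\le K_c+(s-\eta)\eps,\qquad m>0\ \text{ if }K\ge K_c+(s+\eta)\eps .
\]
In particular, as $p\to1$,
\begin{equation}\label{formula}
\frac{T_C(p,\lambda)}{T_C(1)}=1-\frac{\tanh[(1-\lambda)K_c]}{K_c\{1-G_c\tanh[(1-\lambda)K_c]\}}\,(1-p)+o(1-p).
\end{equation}
\end{theorem}

\begin{theorem}\label{holder}
There is an absolute $a>0$ such that, for every $\lambda\in[-1,0)$ and all sufficiently small $\eps$, we have $m=0$ for $K\le K_c$ and $m>0$ for $K\ge K_c+\eps^a$.
\end{theorem}

We treat the paramagnetic side first, then prove two estimates near the pure critical point, and finally treat the ordered side.

\subsection{The paramagnetic side}

By (F1), the magnetization in a field $h>0$ is at most that of the pure model. Hence $m=0$ for $K\le K_c$. Now let $k\ge1$, $|\lambda|\le\lambda_0(k)$ and $K_c\le K\le K_c+(s-\eta)\eps$.

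By convexity, $m$ is at most the limit inferior of the mean magnetization of large boxes in any field $h>0$. Let $\Lambda=\Lambda_n(x)$ lie in such a box. Switching off the field in $\Lambda$ changes $\av{\sigma_x}$ by at most $h|\Lambda|$. Condition on the couplings outside $\Lambda$ and sum over the outside spins. This gives the setting of Eq.~(\ref{joint}), with $F_\partial>0$ and $E_0$ equal to all bonds of $\Lambda$. Since $h$ can be sent to zero first, it suffices to show that $\E\av{\sigma_x}\to0$ as $n\to\infty$, uniformly in $F_\partial$.

Let $H_0$ be the set of bonds within distance $2R'$ of $\partial\Lambda$. Let $H=H(\B)$ consist of $H_0$ and the bonds within distance $R'$ of $\B$. For $e\notin H$ we have $Y(\omega^1)/Y(\omega^0)\le1$. If the endpoints of $e$ are not connected in $\omega^0\cup H$, then the component of one of them avoids $\partial\Lambda$. Flipping that component shows that the ratio equals $1/2$.

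Let $\psi$ be the FK measure at $K_c-\eta\eps/2$, conditioned on $H_0$ being open. By Lemma~\ref{odds} and (F3), given $\B$, the configuration $\omega\cup H$ is dominated by $\psi(\,\cdot\mid H\text{ open})$. The average of these measures over $\B$ has the density
\[
W(\omega)=\sum_{\B}P(\B)\,\frac{\one[H(\B)\subset\omega]}{\psi(H(\B)\text{ open})}
\]
with respect to $\psi$.

Let $e\notin H_0$, and consider a term of $W(\omega^1)$ that is absent from $W(\omega^0)$. Its family $\B$ has polymers within distance $R'$ of $e$. Each has at least two bonds, since a single bond is large only within distance $R$ of $\partial\Lambda$. Deleting these polymers gives a term of $W(\omega^0)$. The original term is at most $\prod_\pi(C\eps)^{|\pi|}$ times the new one, because each bond has conditional $\psi$-probability at least $c$ of being open. Summing over the deleted families gives
\[
W(\omega^1)\le(1+C\eps^2)\,W(\omega^0).
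\]

By (F3) again, for small $\eps$, the configuration $\omega\cup H$ is dominated by the FK measure at $K_c-\eta\eps/4$ with $H_0$ open. By (C2), $|\E\av{\sigma_x}|$ is at most the probability under this measure that $\Lambda_R(x)$ is connected to $\partial\Lambda$. This tends to zero by (F2). Hence $m=0$. \qed

\subsection{Polynomial estimates near the pure critical point}

In this subsection all constants are absolute and $\delta>0$ is small.

Consider two measures as in (F1), and put $\Delta_e=\av{\sigma_e}-\av{\sigma_e}'\ge0$. Let $\gamma$ be a path from $x$ to $y$ such that $\av{\sigma_x\sigma_w}\ge g>0$ for all $w\in\gamma$. The ratio $\av{\sigma_x\sigma_w}'/\av{\sigma_x\sigma_w}$ equals 1 at $w=x$. By (F1) it changes by at most $\Delta_e/g^2$ across a bond $e$ of $\gamma$. Hence
\begin{equation}\label{path}
\av{\sigma_x\sigma_y}'\ge g-g^{-2}\sum_{e\in\gamma}\Delta_e .
\end{equation}

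Suppose that both exponents have the form $K\sum_e\sigma_e$ plus terms independent of $K$, and that they differ by at most $\Theta$. Then $\sum_e\Delta_e=\partial_K\log(Z/Z')$ and $|\log(Z/Z')|\le\Theta$. So every interval of length $\delta$ contains a value of $K$ at which
\begin{equation}\label{avg}
\sum_e\Delta_e\le2\Theta/\delta .
\end{equation}
These two steps adapt Refs.~\cite{Lebowitz,LP}. We write $S_\ell=\Z^2\times\{0,\dots,\ell\}$.

\begin{lemma}\label{free}
Let $\Sigma=S_\ell$ and let $\Pi$ be a horizontal plane in it, or let $\Sigma=\Pi=\Z^3$ and $\ell=1$. Suppose that the plus state of $\Sigma$ at $K\le1-\delta$ has magnetization at least $\theta$ on $\Pi$. Let $x,y\in\Pi$ be at distance at most $b$, and put $n=\lceil Cb\ell/(\delta\theta^6)\rceil$. Then, with free boundary conditions,
\[
\av{\sigma_x\sigma_y}_{\Sigma\cap\Lambda_n(x),\,K+\delta}\ge\theta^2/2 .
\]
\end{lemma}

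\pf Let $V=\Sigma\cap\Lambda_{n/2}(x)$. Compare the free measure on $V$ with the measure that has a boundary field 1 for each bond of $\Sigma$ leaving $V$. At couplings in $[K,K+\delta]$, the latter has two-point function at least $\theta^2$ on $\Pi$. Choose a coupling in this interval for which Eq.~(\ref{avg}) holds. We have $\Theta\le Cn^2$ for $\Z^3$, and $\Theta\le C\ell n$ for the slab.

A shortest path from $x$ to $y$ has at least $cn^3$, respectively $cn^2$, translates in $V\cap\Pi$. Each bond lies in at most $3b$ of them. So some translate has $\sum_{e\in\gamma}\Delta_e\le C'b\ell/(\delta n)\le\theta^6/2$. Apply Eq.~(\ref{path}) with $g=\theta^2$, translate back, and use monotonicity in the volume and in $K$. \qed

\begin{lemma}\label{slab}
There is an absolute $A$ such that the following holds for small $\delta$ and $\rho=\lceil\delta^{-A}\rceil$. For some $\ell<\rho$, all $b\ge\rho$, and all $x,y\in S_\ell$ at distance at most $b$,
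\[
\phi_{S_\ell\cap\Lambda_{\rho b}(x),\,K_c+4\delta}(x\leftrightarrow y)\ge1/\rho .
\]
\end{lemma}

\pf \emph{Step 1: two columns rarely disagree.} Put $b_0=\lceil\delta^{-11}\rceil$ and $g=\delta^2/2$. By (F2), the magnetization at $K_c+\delta$ is at least $\delta$. By Lemma~\ref{free}, at $K_c+2\delta$ points at distance at most $b_0$ have correlation at least $g$ in a free cube of radius $n=\lceil Cb_0\delta^{-7}\rceil$.

Take $\ell=2n+b_0$, and make $S_\ell$ horizontally periodic with period $Nb_0$, where $N$ is large and even. For $i\in(\Z/N\Z)^2$, let $M_i$ be the average spin on the column $\{b_0i\}\times\{n+1,\dots,n+b_0\}$. Let $\mathcal E$ be the set of the $N^2/2$ edges of $(\Z/N\Z)^2$ that point in the first direction and lie in even rows. Put
\[
X=\sum_{ij\in\mathcal E}M_iM_j,\qquad\alpha=\delta^{-3}.
\]
Compare the measures $\av{\cdot}_\pm$ with extra weights $e^{\pm\alpha X}$. By Eq.~(\ref{avg}), for some $K^*\in[K_c+2\delta,K_c+3\delta]$ we have $\sum_e\Delta_e\le4\alpha|\mathcal E|/\delta$.

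For $ij\in\mathcal E$, choose $x$ and $y$ uniformly in the two columns. In the rectangle spanned by these columns, go horizontally from $x$ to a uniformly chosen vertical line, then vertically, then horizontally to $y$. Each bond is used with probability at most $2/b_0$, and lies in at most two rectangles. Averaging Eq.~(\ref{path}) gives
\[
\av{X}_-\ge g|\mathcal E|-\frac{16\alpha|\mathcal E|}{g^2b_0\delta}\ge\frac g2|\mathcal E| .
\]
By convexity, the unperturbed measure at $K^*$ satisfies
\[
\log\av{e^{-\alpha X}}\le-\alpha\av{X}_-\le-\alpha g|\mathcal E|/2 .
\]
Call an edge $ij$ of the coarse lattice \emph{weak} if $M_iM_j\le g/4$. By Markov's inequality, all edges of $\mathcal E$ are weak with probability at most $e^{-\alpha g|\mathcal E|/4}=e^{-N^2/(16\delta)}$.

\emph{Step 2: the slab is ordered.} The measure is reflection positive in the vertical planes through the columns. Repeated reflection of the event that a given side of a coarse square is weak gives the event just estimated, up to a lattice symmetry. By the chessboard estimate and its subadditivity \cite{FILS,Biskup}, any $r$ given squares all have a weak side with probability at most $(4e^{-1/(16\delta)})^r$.

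If $0$ and $i$ are joined by edges that are not weak, then $M_0M_i\ge g^2/16$. Otherwise there is a dual circuit of weak edges that surrounds $0$ or $i$, or that winds around the torus. By the usual count of circuits, this has probability at most $e^{-c/\delta}$ for large $N$. Hence $\av{M_0M_i}\ge g^2/32$ for all $i$. By monotonicity this also holds at $K_c+3\delta$.

A two-point function is at most the product of the magnetizations in two disjoint boxes with plus boundary conditions. Letting $N$ and the distance from $0$ to $i$ tend to infinity, we find a horizontal plane $\Pi$ on which the plus state of $S_\ell$ has magnetization at least $g/6\ge\delta^3$.

\emph{Step 3: arbitrary points.} By Lemma~\ref{free}, at $K_c+4\delta$ the projections of $x$ and $y$ on $\Pi$ are connected with probability at least $\delta^6/2$, within distance $Cb\ell\delta^{-19}$. To join a point to its projection we use a reflection argument, as in Ref.~\cite{Cerf}. By (F2) and symmetry, the center of a free cube of radius $r\ge1$ is connected to some point of the top face with probability at least $cr^{-2}$. The same holds for its mirror image on the bottom face. By FKG these two points are connected with probability at least $cr^{-4}$.

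Using at most one further bond, any point of $S_\ell$ is therefore connected to its projection, within distance $\ell$, with probability at least $c\ell^{-4}$. Combine the three connections by FKG. Since $\ell\le C\delta^{-18}$, the lemma follows. \qed

Put $L=\rho^6$. For $z\in\Z^3$ let $Q_z=Lz+[0,L)^3$, and let $Q_z^j$ be the union of the $Q_{z'}$ with $z'$ within distance $j$ of $z$. Call an open path \emph{long} if its diameter is at least $2\rho^3$. Let $\mathcal U_z$ be the event that $Q_z$ contains a long path, and that any two long paths in $Q_z^1$ are connected inside $Q_z^2$.

\begin{lemma}\label{unique}
Suppose that the conditional odds of every bond of $Q_z^2$ are at least those of the FK measure at $K_c+4\delta$. Then $\mathcal U_z$ has probability at least $1-e^{-\rho/2}$.
\end{lemma}

\pf We explore layer by layer, as in Ref.~\cite{Pisztora}. By (F3), whatever has been revealed, the bonds of an unrevealed region dominate its free FK measure. Put $b=\rho^3$ and $b'=20\rho b$. All constructions below stay within distance $10\rho b'<L$ of $Q_z^1$.

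An \emph{$i$-arm} from $x$ is an open path from $x$ that stays in $\Lambda_{b'}(x)$ and reaches $i$th coordinate $x_i+b$. Let $x$ and $y$ be within distance $b'$, with $x_i=y_i$. Consider the $\rho^2$ disjoint slabs of thickness $\ell$ that start at the heights $x_i+j\rho$, $0\le j<\rho^2$. Before examining a slab, reveal all bonds with an endpoint below it. If both points have $i$-arms, the revealed bonds connect them to two points on the bottom of the slab, at distance at most $3b'$. By Lemma~\ref{slab}, these are connected in the slab with conditional probability at least $1/\rho$. So both points have $i$-arms without being connected with probability at most $(1-1/\rho)^{\rho^2}\le e^{-\rho}$.

Next let $w\in b\Z^3$ and $i\ne i'$. A \emph{frame} at $w$ is an open path in $\Lambda_{5\rho b}(w)$ whose $i$th and $i'$th coordinates cover $[w_i-b,w_i+2b]$ and $[w_{i'}-b,w_{i'}+2b]$. Apply Lemma~\ref{slab} in $\rho^2$ disjoint slabs orthogonal to the third direction, to points that differ by $3b$ in both coordinates. A frame exists except with probability $e^{-\rho}$.

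Outside an event of probability $CL^6e^{-\rho}\le e^{-\rho/2}$, all frames with $w$ within distance $b$ of $Q_z^1$ exist, and all the pairs of arms above are connected. Two frames at equal or neighboring points $w$ share a direction $i$. They contain $i$-arms that start at the same height, so they are connected. A long path contains a piece of diameter $2b$, and hence an $i$-arm starting at a height in $b\Z$, for some $i$. It is therefore connected to a frame. Finally, a frame at the center of $Q_z$ is a long path in $Q_z$. \qed

\subsection{The ordered side}

Let $F_\partial$ force plus spins on $\partial\Lambda$, and let $E_0$ be the set of bonds at distance greater than $2R'$ from $\partial\Lambda$. For $k=0$ take $R'=4R$. These choices do not affect the pressure. By convexity it suffices to bound $|\Lambda|^{-1}\sum_x\E\av{\sigma_x}$ from below, uniformly for large $\Lambda$. Every large polymer now has more than $k$ bonds. We declare all bonds outside $\Lambda$ open.

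Write $Y(\omega)=2^{{\rm cl}(\omega)}\Phi(\omega)$. Here ${\rm cl}(\omega)$ counts the finite clusters, and $\Phi(\omega)$ is the average of $F_B$ over independent uniform cluster signs. Since $F_B$ is flip-invariant, the infinite cluster may also be given a uniform sign. Given $\B$, let $\nu$ be the law of $\omega$ obtained by dropping the factor $\Phi$. The true conditional law is proportional to $\Phi\nu$.

\begin{lemma}\label{order}
There is an absolute $A_1$ with the following property. Fix $k$, $R'$ and an upper bound $K_1$ on $K$. Suppose that under $\nu$ every bond at distance greater than $R'$ from $\B$ has conditional odds at least those of the FK measure at $K_c+4\delta$. If $\eps^{k+1}\le\delta^{A_1}$ and $\delta$ is small enough, then $m>0$.
\end{lemma}

\pf Call $z$ \emph{spoiled} if a large polymer touches $Q_z^3$. Call it \emph{good} if it is not spoiled and $\mathcal U_z$ occurs, and \emph{bad} otherwise. There are finitely many bad sites. The long paths of two $*$-adjacent good sites are connected. Group the bad sites into \emph{contours}, by linking sites at distance at most 6.

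\emph{Step 1: the frustration inside a contour decouples.} Fix a finite set $\Gamma$ that is connected under this linking, and let $\bar\Gamma$ be its 5-neighborhood. Let $E_\Gamma$ be the set of bonds of the boxes $Q_z^2$, $z\in\Gamma$. Let $\mathcal A$ be the event that all sites at distance exactly 6 from $\Gamma$ are good. It does not depend on the bonds of $E_\Gamma$, and it occurs if $\Gamma$ is a contour.

Let $\mathcal N$ be the total number of bonds of the large polymers that touch the boxes $Q_z$, $z\in\bar\Gamma$. We claim that on $\mathcal A$
\begin{equation}\label{decouple}
C^{-\mathcal N}\Phi_{\rm out}\le\Phi\le\Phi_{\rm out},
\end{equation}
where $\Phi_{\rm out}$ does not depend on the bonds of $E_\Gamma$.

For each $*$-component $U$ of the complement of $\bar\Gamma$, put $O_U=\bigcup_{z\in U}Q_z$. By (F4), the sites of $U$ adjacent to $\bar\Gamma$ form a $*$-connected set, and on $\mathcal A$ they are good. Their long paths thus belong to one cluster $\mathcal C_U$ of $\omega\setminus E_\Gamma$. An open path that starts in $O_U$ and reaches distance $L$ from $O_U$ contains such a long path. Its starting point is therefore joined to $\mathcal C_U$ without using $E_\Gamma$.

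This has two consequences. First, the connections among the sites of $O_U$ do not depend on $E_\Gamma$. Second, the only cluster of $\omega$ that can meet both $O_U$ and another $O_{U'}$ is the one containing $\mathcal C_U$.

Let $B_U$ be the set of bonds of $B$ in $O_U$. No bond of $B$ crosses the boundary of $O_U$, since the boundary sites are not spoiled. Given the signs of the clusters $\mathcal C_U$, the factors $F_{B_U}$ are independent. By flip invariance, their conditional means do not depend on these signs. So the mean $\Phi_{\rm out}$ of $\prod_UF_{B_U}$ is the product of the individual means, and it does not depend on $E_\Gamma$. At most $\mathcal N$ factors of $F_B$ remain, each in $[e^{-2K},1]$. This proves Eq.~(\ref{decouple}).

\emph{Step 2: contours are rare.} Let $r$ be the number of spoiled sites in $\Gamma$. Among the others we can choose at least $(|\Gamma|-r)/125$ sites with disjoint boxes $Q_z^2$. Condition on the bonds outside $E_\Gamma$, and apply Eq.~(\ref{decouple}) to the numerator and to the normalization of $\Phi\nu$. Lemma~\ref{unique} then gives
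\[
\Pp(\Gamma\text{ is a contour}\mid\B)\le C^{\mathcal N}e^{-\rho(|\Gamma|-r)/250}.
\]

A polymer with $j\ge k+1$ bonds is covered by $1+2j(R+1)/L$ sets of diameter at most $L$. For large $L$ it therefore spoils at most $C_0j/(k+1)$ sites, where $C_0\ge1$ is absolute. So $r>|\Gamma|/2$ implies $\mathcal N\ge(k+1)|\Gamma|/(2C_0)$. Considering the two cases separately,
\[
\Pp(\Gamma\text{ is a contour})\le\E\big[(C\eps^{-1/2})^{\mathcal N}\big]\Big(e^{-\rho|\Gamma|/500}+\eps^{(k+1)|\Gamma|/(4C_0)}\Big).
\]
Given disjoint sets of bonds $\pi$ are all polymers with probability at most $\prod_\pi(2\eps)^{|\pi|}$. Summing over families of large polymers, the expectation above is at most $\exp(C|\Gamma|L^3\eps^{(k+1)/2})$.

Take $A_1=112AC_0$. Since $L\le\delta^{-7A}$, the hypothesis gives $\eps^{k+1}\le L^{-16C_0}$. The expectation is then at most $2^{|\Gamma|}$, and
\[
\Pp(\Gamma\text{ is a contour})\le(4L^{-4})^{|\Gamma|}.
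\]

Call $z$ \emph{regular} if it is joined to infinity by a $*$-path of good sites. If it is not, then by (F4) some contour $\Gamma$ lies within distance $|\Gamma|$ of $z$. There are at most $C^j$ such sets $\Gamma$ with $j$ sites. Hence
\begin{equation}\label{regular}
\Pp(z\text{ is not regular})\le CL^{-4}.
\end{equation}

\emph{Step 3: the magnetization.} Let $x\in Q_z$ with $z$ regular. Then $Q_z$ contains a site of the infinite cluster. Every finite cluster that meets $N_x$ has diameter at most $4\rho^3$, and so does not touch $B$.

Let $q_x$ be the probability that $x$ belongs to the infinite cluster. By (C1), given $\B$ and $\omega$, the site $x$ is in the interior of a cell with probability at most $C\eps$. By (C2) and Eq.~(\ref{regular}),
\[
\E\av{\sigma_x}\ge q_x-C\eps\sum_{y\in\Lambda_R(x)}q_y-CL^{-4}.
\]
Each regular box contains a site of the infinite cluster, so $\sum_{x\in\Lambda}q_x\ge|\Lambda|/(2L^3)$ for large $\Lambda$. Summing over $x$ gives
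\[
m\ge(1-C\eps)/(2L^3)-CL^{-4}>0 .
\]
\qed

\noindent\emph{Proof of Theorem~\ref{holder}.} The statement for $K\le K_c$ was proved above. Take $k=0$, $\delta=\eps^{1/A_1}$ and $a=1/(2A_1)$. There are no cells, and $\nu$ is the FK measure at $K$ on the lattice with $D$ deleted. Lemma~\ref{order} gives $m>0$ for $K_c+\eps^a\le K\le K_1$, for any fixed $K_1$ and small $\eps$.

For $K\ge K_1$ we use the ordinary Peierls argument. A domain wall $\gamma$ has probability at most
\[
\min\big(1,e^{-2\sum_{e\in\gamma}K_e}\big)\le e^{-2(K_1/K)\sum_{e\in\gamma}K_e}.
\]
The disorder average of the right side is at most $(e^{-2K_1}+\eps e^{2K_1})^{|\gamma|}$. Choosing $K_1$ large and then $\eps$ small gives $m\ge1/2$. \qed

\noindent\emph{Proof of Theorem~\ref{main}.} Take $k=\lceil A_1\rceil$ and $\lambda_0=\lambda_0(k)$. The paramagnetic statement was proved above. By Theorem~\ref{holder}, it remains to treat
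\[
K_c+(s+\eta)\eps\le K\le K_c+\eps^a .
\]
Apply Lemma~\ref{odds} with $Y=2^{{\rm cl}(\omega)}$. Under $\nu$, the bonds covered by that lemma have FK odds at a coupling $\tilde K\ge K_c+\eta\eps/2$. A bond within distance $R'$ of $\partial\Lambda$ lies in no cell, so it has the FK odds at $K$.

Put $\delta=\eta\eps/8$. Since $k+1>A_1$, we have $\eps^{k+1}\le\delta^{A_1}$ for small $\eps$. Lemma~\ref{order} gives $m>0$. \qed

\section{Conclusion}

For weak antiferromagnetic impurities, the phase boundary of the mixed-bond Ising model on the cubic lattice has the exact initial slope given by Eq.~(\ref{formula}). The proof makes no assumption about the relevance of disorder. With the published estimates $K_c\approx0.22165$ \cite{FXL} and $G_c\approx0.3302$ \cite{HP}, the coefficient of $1-p$ tends to about $1.06$ as $\lambda\to0^-$.

The constant $\lambda_0$ is very small and we have not evaluated it. For the values $\lambda=-0.2$ and $-0.4$ simulated in Ref.~\cite{SMA}, and for the $\pm J$ model, we have proved only the bound of Theorem~\ref{holder},
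\[
0\le T_C(1)-T_C(p,\lambda)\le C(1-p)^a .
\]
We expect Eq.~(\ref{formula}) to hold there too. The smallness of $|\lambda|$ is used only to make the cell factors nonnegative. Our results do not address the critical exponents along the boundary.

\end{document}
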